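\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\breve{\Z}_p}
\newcommand{\Qb}{\breve{\Q}_p}
\newcommand{\Fb}{\overline{\F}_p}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\G}{\mc{G}}
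\newcommand{\X}{\mf{X}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\Ainf}{\mathrm{A}_{\mathrm{inf}}}
\newcommand{\Dinf}{D^\times_{\mathrm{inf}}}
\newcommand{\Tinf}{\mc{A}_{\mathrm{inf}}}
\newcommand{\GVect}{\G\text{-}\mathbf{Vect}}
\newcommand{\GLoc}{\G\text{-}\mathbf{Loc}}
\newcommand{\pgr}{\Delta\text{-}\mathrm{gr}}
\newcommand{\LT}{(\mathrm{LT}_K)}

\title{Prismatic $F$-crystals with $\G$-structure beyond reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imai, Kato and Youcis proved that, for a reductive group $\Z_p$-scheme $\G$, \'etale realization identifies $\G$-objects in prismatic $F$-crystals on a smooth formal $\mc{O}_K$-scheme with $\G$-objects in local systems of prismatically good reduction. We determine all smooth affine $\G$ for which this theorem is true. In particular it holds for parahoric group schemes, and for no other smooth affine model with connected fibers of a reductive group. For arbitrary $\G$ we describe the essential image by a pointwise criterion. For $\G$ with connected fibers we also solve the problem for each fixed $K$, provided that the generic fiber of $\G$ is reductive or that $K$ is absolutely unramified.
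\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a $p$-adic field and $\X$ a smooth formal $\mc{O}_K$-scheme with generic fiber $X$. \'Etale realization embeds the category $\mathbf{Vect}^\varphi(\X_\Delta)$ of prismatic $F$-crystals into that of crystalline $\Z_p$-local systems on $X$ (see \cite{BS}, \cite{DLMS}, \cite{GR}). Imai, Kato and Youcis \cite{IKY} say that the local systems in its image have \emph{prismatically good reduction}. For a smooth affine group $\Z_p$-scheme $\G$ they study the induced functor on $\G$-objects
\begin{equation}\label{eq:main}
T_\et\colon \GVect^\varphi(\X_\Delta)\to \GLoc^{\pgr}_{\Z_p}(X).
\end{equation}
It is fully faithful, but it need not be essentially surjective, because the inverse of \'etale realization is not exact. The main theorem of \cite{IKY} is that \eqref{eq:main} is an equivalence if $\G$ is reductive. The parahoric case is raised there as a problem.

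In this paper we find all $\G$ for which that theorem holds. Let $G$ be the generic fiber of $\G$, and let $G_t\subseteq G$ be the normal subgroup generated by all tori of $G_{\overline{\Q}_p}$. Call $\G$ \emph{essentially parahoric} if $G_t$ is reductive and $\G(\Zb)$ contains a parahoric subgroup of $G_t(\Qb)$. When $G$ is reductive, this just says that the identity component $\G^\circ$ is parahoric (see Lemma \ref{lem:stable-parahoric}).

\begin{thmi}[{see Theorems \ref{thm:sufficient} and \ref{thm:necessary}}]\label{thmi:main}
For a smooth affine group $\Z_p$-scheme $\G$ the following are equivalent.
\begin{enumerate}[(a)]
\item The functor \eqref{eq:main} is an equivalence for all $K$ and all $\X$.
\item It is an equivalence for $\X=\Spf(\mc{O}_K)$, for all finite extensions $K/\Q_p$.
\item $\G$ is essentially parahoric.
\end{enumerate}
If these conditions hold, an object $\omega$ of $\GLoc_{\Z_p}(X)$ lies in the essential image as soon as $\omega(\Lambda_0)$ has prismatically good reduction for one faithful representation $\Lambda_0$. If they fail, there is a finite extension $K_1/\Q_p$ such that \eqref{eq:main} is not an equivalence for any $K\supseteq K_1$ and any non-empty $\X$.
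\end{thmi}

There is no restriction on $p$, on ramification, on Hodge--Tate weights, or on the components of $\G$. We now state two refinements, and then discuss the proofs and earlier work.

\medskip
\noindent\textbf{The essential image for an arbitrary group.}
Call an object of $\GLoc_{\Z_p}(X)$ \emph{prismatic} if it lies in the essential image of \eqref{eq:main}. This property can be detected on Galois representations.

\begin{thmi}[{see Theorem \ref{thm:pointwise}}]\label{thmi:pointwise}
Let $\G$ be any smooth affine group $\Z_p$-scheme, $\Lambda_0$ a faithful representation, and $\omega$ an object of $\GLoc_{\Z_p}(X)$.
\begin{enumerate}
\item $\omega$ is prismatic if and only if $\omega(\Lambda_0)$ has prismatically good reduction and every closed point of $\X$ is the specialization of a classical point $x$ with $\omega_x$ prismatic.
\item If $\X$ is connected and $\omega$ lies in $\GLoc^{\pgr}_{\Z_p}(X)$, then $\omega$ is prismatic if and only if $\omega_x$ is prismatic for a single classical point $x$.
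\end{enumerate}
\end{thmi}

\medskip
\noindent\textbf{Dependence on the base field.}
One may also fix $K$ and let only $\X$ vary. The answer then involves Lubin--Tate characters $\chi_F$, through a condition $\LT$ (see Definition \ref{defn:LT}). For $G$ reductive it reads as follows. Choose a minimal parahoric model $\mc{P}$ of $G$ with $\G^\circ(\Zb)\subseteq\mc{P}(\Zb)$. Then $\LT$ requires that, for $F\subseteq K^\ur$ finite over $\Q_p$, every homomorphism $\Res_{\mc{O}_F/\Z_p}\mathbb{G}_m\to\mc{P}$ carrying $\chi_F(I_K)$ into $\G(\Z_p)$ factors through $\G^\circ$.

\begin{thmi}[{see Theorems \ref{thm:necessary} and \ref{thm:fixed}}]\label{thmi:fixed}
Fix $K$, and consider the assertion that \eqref{eq:main} is an equivalence for all smooth formal $\mc{O}_K$-schemes $\X$.
\begin{enumerate}
\item If $G_{\Qb}$ has a split maximal torus, the assertion holds if and only if $\G$ is essentially parahoric.
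\item Suppose that $\G$ has connected fibers, and that $G$ either is reductive or has the same split rank over $K^\ur$ as over $\Q_p^\ur$ (e.g., $K$ is absolutely unramified). Then the assertion holds if and only if $\LT$ does.
\end{enumerate}
\end{thmi}

The answer in (2) does depend on $K$ (see Example \ref{ex:order}). For a fixed ramified $K$ and the remaining non-reductive groups we do not have a criterion. Example \ref{ex:sharp} shows that $\LT$ is not sufficient there.

\medskip
\noindent\textbf{Methods and earlier work.}
Besides \cite{IKY}, the closest earlier result is a theorem of Bhatt, Gee and Kisin \cite[Theorem 4.9.9]{BGK}. It gives the equivalence for $\X=\Spf(\mc{O}_K)$ when $\G$ is an extension of a finite \'etale group scheme by a parahoric one. The corresponding statements for Breuil--Kisin modules go back to \cite{KisinShimura}, \cite{KP} and \cite{Pappas}. Our positive results rest on Ansch\"utz's extension theorem \cite{Anschutz}, and the possibility of passing from that theorem to higher dimensions is suggested in \cite{IKY}. We do so by adapting the argument of Colliot-Th\'el\`ene and Sansuc \cite{CTS} to quotients $\GL_n/\G$ which are not affine.

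In the negative direction, individual failures of exactness are known (see \cite[Example 4.1.4]{Liu} and \cite[\S3.1]{CGM}). Theorem \ref{thmi:main} is also analogous to Richarz's characterization of parahoric group schemes by the ind-properness of their affine Grassmannians \cite{Richarz}. Here, however, it is not enough to find a torsor which does not extend: it must come from a crystalline representation. We use the representations $f\circ\chi_F$ for homomorphisms $f\colon\Res_{F/\Q_p}\mathbb{G}_m\to G$. We show that if $f$ is integral for a minimal parahoric $\mc{P}$ as above, and both $f\circ\chi_F$ and its inverse are prismatic, then $f$ is already integral for $\G$ (see Proposition \ref{prop:LT}). The reason is that the minimality of $\mc{P}$ makes the relevant orbits affine, while a Lubin--Tate period and its inverse cannot both be integral on a non-trivial orbit in an affine variety. Thus $\G$ contains many tori, and this forces it to be essentially parahoric.

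\medskip
\noindent\textbf{Notation and conventions.}
\begin{itemize}
\item A \emph{$p$-adic field} $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field $k$. We fix $\overline{\Q}_p\subseteq\overline{K}$. We write $\Gamma_K\supseteq I_K$ for the Galois and inertia groups, and $\breve{K}$ for the completion of $K^\ur$. The Frobenius of $\Zb=W(\Fb)$ is $\sigma$.
\item $\G$ is a smooth affine group $\Z_p$-scheme, and $\G^\circ$ is its open subgroup scheme with connected fibers, which is again affine. Reductive groups and the fibers of parahoric group schemes are connected. A representation is \emph{faithful} if it is a closed immersion.
\item As in \cite{IKY}, a \emph{$\G$-object} in $\mc{C}$ is an exact $\Z_p$-linear $\otimes$-functor $\mathbf{Rep}_{\Z_p}(\G)\to\mc{C}$. We identify $\G$-objects in vector bundles on a scheme with $\G$-torsors (see \cite[Appendix A]{IKY}). A continuous homomorphism $\Gamma_K\to\G(\Z_p)$ is viewed as a $\G$-object for $\X=\Spf(\mc{O}_K)$.
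\item For a smooth affine group $\Z_p$-scheme $\mc{H}$, the Greenberg transform $\Gr_n\mc{H}$ is the smooth affine $\F_p$-group $A\mapsto\mc{H}(W_n(A))$. It surjects onto $\mc{H}_{\F_p}$ with smooth connected unipotent kernel.
\item We often use that a crystalline representation with all Hodge--Tate weights zero is unramified.
\end{itemize}

\section{A pointwise criterion for prismatic $\G$-objects}\label{s:pointwise}

In this section we prove Theorem \ref{thmi:pointwise} and deduce the positive part of Theorem \ref{thmi:main}.

\begin{nota}
We fix the following notation.
\begin{itemize}
\item $C$ is a complete algebraically closed extension of $K$, and $\Ainf=W(\mc{O}_{C^\flat})$, viewed as a prism with ideal $\ker\theta$. It is a strictly henselian local ring.
\item $\Dinf$ is the punctured spectrum of $\Ainf$. One has $\Gamma(\Dinf,\mc{O})=\Ainf[1/p]\cap W(C^\flat)=\Ainf$.
\item A \emph{chart} is a non-empty connected affine open $\Spf(R)\subseteq\X$, written as $R=R_0\otimes_{W(k)}\mc{O}_K$ with $R_0$ $p$-adically \'etale over $W(k)\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$.
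\item $\mf{S}_R=R_0[[u]]$ is the Breuil--Kisin prism for a uniformizer $\pi$ of $K$. We put $D_R=\Spec(\mf{S}_R)$ and $D_R^\times=D_R-V(p,u)$. Thus $D_R$ is regular and integral, and $V(p,u)=\Spec(R/\pi)$ is irreducible of codimension $2$.
\end{itemize}
\end{nota}

\subsection{Torsors on the Breuil--Kisin prism}

By \cite{GR} and \cite[Proposition 1]{IKY}, $T_\et$ is a bi-exact $\otimes$-equivalence from analytic prismatic $F$-crystals to crystalline local systems, and a $\G$-object is crystalline if its value on one faithful representation is. For $\omega$ crystalline, evaluating $T_\et^{-1}\circ\omega$ on $\mf{S}_R$ therefore gives a $\G$-torsor $\mc{A}_R$ on $D_R^\times$. Write $\mc{A}_R(\Lambda)$ for the vector bundle attached to a representation $\Lambda$, and put $\mf{M}_R(\Lambda)=\Gamma(D_R^\times,\mc{A}_R(\Lambda))$. By \cite[Proposition 1.26]{IKY}, $\omega(\Lambda)$ has prismatically good reduction if and only if $\mf{M}_R(\Lambda)$ is finite projective for all $R$ in a cover by charts.

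\begin{lem}\label{lem:charts}
For $\omega$ crystalline and a cover of $\X$ by charts, the following are equivalent:
\begin{enumerate}[(a)]
\item $\omega$ is prismatic;
\item each $\mc{A}_R$ extends to a $\G$-torsor on $D_R$;
\item each functor $\mf{M}_R$ is exact and takes values in finite projective modules.
\end{enumerate}
\end{lem}
\begin{proof}
Evaluation on $\mf{S}_R$ shows that (a) implies (b), and Hartogs' lemma shows that (b) implies (c). Under (c), the $\otimes$-functor $T_\et^{-1}\circ\omega$ lands in the full subcategory $\mathbf{Vect}^\varphi(\X_\Delta)$. It is exact there, since exactness of a sequence of vector bundles is local on $\X_\Delta$ and the $\mf{S}_R$ cover the final object (see \cite[Propositions 1.16 and 1.17]{IKY}).
\end{proof}

\subsection{Extending torsors}

The next proposition replaces the affineness of $\GL_n/\G$ used in the reductive case.

\begin{prop}\label{prop:extend}
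Let $A$ be a regular Noetherian domain over $\Z_p$, and $V\subseteq\Spec(A)$ an open subset whose complement has codimension at least $2$. Let $\mc{A}$ be a $\G$-torsor on $V$ such that $\mc{A}(\Lambda_0)$ extends to a vector bundle on $\Spec(A)$, for a faithful representation $\Lambda_0$. Let $\alpha\colon\Spec(\Ainf)\to\Spec(A)$ be a $\Z_p$-morphism carrying $\Dinf$ into $V$, and let $z$ be the image of the closed point. If $\alpha^*\mc{A}$ is trivial on $\Dinf$, then $\mc{A}$ extends over a neighborhood of $z$.
\end{prop}
\begin{proof}
The quotient $Y=\GL(\Lambda_0)/\G$ is a separated scheme of finite type over $\Z_p$ by \cite[Th\'eor\`eme 4.C]{Anantharaman}. Shrink $\Spec(A)$ around $z$ and trivialize the extension of $\mc{A}(\Lambda_0)$. Then $\mc{A}$ is the pullback of $\GL(\Lambda_0)\to Y$ along a morphism $h\colon V\to Y$, and it suffices to extend $h$. By spreading out we may assume that $A$ is local with closed point $z$.

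A section of $\alpha^*\mc{A}$ lifts $h\circ\alpha$ to an element of $\GL(\Lambda_0)(\Dinf)=\GL(\Lambda_0)(\Ainf)$. So $h\circ\alpha$ extends to the local scheme $\Spec(\Ainf)$, and hence lands in an affine open $Y'\subseteq Y$. Put $Z=V-h^{-1}(Y')$. As $Y$ is separated, the non-empty open immersion $h^{-1}(Y')\to V$ is affine, so every irreducible component of $Z$ has codimension $1$. Since $A$ is factorial, $Z$ is the vanishing locus in $V$ of some $a\in A$.

The function $\alpha^*(a)$ has no zero on $\Dinf$, so it is a unit of $\Ainf$. As $\alpha$ is local, $a$ is a unit and $Z$ is empty. Thus $h$ maps $V$ to the affine scheme $Y'$, and it extends by Hartogs' lemma.
\end{proof}

Let $x\colon R\to\mc{O}_C$ be an $\mc{O}_K$-algebra map. Sending $t_i$ to $[x(t_i)^\flat]$ and $u$ to $[\pi^\flat]$ defines a morphism $\mf{S}_R\to\Ainf$ of prisms over $R$. It carries $\Dinf$ into $D_R^\times$, and the closed point to the specialization of $x$ in $V(p,u)$. For $\X=\Spf(\mc{O}_K)$, write $\Tinf(\omega)$ for the torsor on $\Dinf$ obtained by evaluating $T_\et^{-1}\circ\omega$ on $\Ainf$. Since $T_\et$ commutes with pullback, for a classical point $x$ the pullback of $\mc{A}_R$ to $\Dinf$ is $\Tinf(\omega_x)$.

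\begin{cor}\label{cor:point}
Let $\X=\Spf(\mc{O}_K)$ and let $\omega$ be crystalline. Then $\omega$ is prismatic if and only if $\Tinf(\omega)$ is trivial. In particular, for any extension $K'/K$ of $p$-adic fields, $\omega$ is prismatic if and only if $\omega_{K'}$ is.
\end{cor}
\begin{proof}
If $\omega$ is prismatic then $\Tinf(\omega)$ extends over the strictly henselian ring $\Ainf$, so it is trivial. The converse follows from Proposition \ref{prop:extend} and Lemma \ref{lem:charts}, because reflexive modules over $W(k)[[u]]$ are free. For the last claim choose $C\supseteq K'$.
\end{proof}

\begin{thm}\label{thm:pointwise}
Let $\omega$ be an object of $\GLoc_{\Z_p}(X)$. Each of the following implies that $\omega$ is prismatic.
\begin{enumerate}
\item $\omega(\Lambda_0)$ has prismatically good reduction for a faithful $\Lambda_0$, and every closed point of $\X$ is the specialization of a classical point $x$ with $\omega_x$ prismatic.
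\item $\X$ is connected, $\omega$ lies in $\GLoc^{\pgr}_{\Z_p}(X)$, and $\omega_x$ is prismatic for some classical point $x$.
\end{enumerate}
\end{thm}
\begin{proof}
In both cases $\omega$ is crystalline. Fix a chart. Isomorphism schemes of $\G$-torsors are affine, so by Hartogs' lemma local extensions of $\mc{A}_R$ are unique up to unique isomorphism and glue. Let $V\subseteq D_R$ be the largest open subset over which $\mc{A}_R$ extends. By Corollary \ref{cor:point} and Proposition \ref{prop:extend}, $V$ contains the specialization of each classical point $x$ of the chart with $\omega_x$ prismatic. In case (1) this gives $V=D_R$, and Lemma \ref{lem:charts} applies.

In case (2), first take a chart containing the given point. Then $V$ meets the irreducible set $V(p,u)$, so $D_R-V$ has codimension at least $3$. An exact sequence $0\to\Lambda_1\to\Lambda_2\to\Lambda_3\to0$ of representations gives an exact sequence
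\[
0\to\mf{M}_R(\Lambda_1)\to\mf{M}_R(\Lambda_2)\to\mf{M}_R(\Lambda_3)\to N\to0
\]
with $N$ supported on $D_R-V$. The first three terms are projective, so $N$ has projective dimension at most $2$. By the Auslander--Buchsbaum formula its associated primes have height at most $2$. Hence $N=0$, and $\omega$ is prismatic on this chart. The special fiber of $\X$ is irreducible, so any other chart meets this one. It therefore contains a classical point at which $\omega$ is prismatic, and the same argument applies to it.
\end{proof}

Since pullbacks of prismatic objects are prismatic, this proves Theorem \ref{thmi:pointwise}.

\subsection{Essentially parahoric groups}

Ansch\"utz proved that every torsor on $\Dinf$ under a parahoric group $\Z_p$-scheme is trivial (see \cite[Theorem 1.1]{Anschutz}). Together with Corollary \ref{cor:point}, this gives the following.

\begin{lem}\label{lem:factor}
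Let $\rho\colon\Gamma_K\to\G(\Z_p)$ be crystalline. Suppose that, over some $p$-adic field $K'\supseteq K$, it is the pushout of a crystalline representation $\Gamma_{K'}\to\mc{H}(\Z_p)$ along a homomorphism $\mc{H}\to\G$ with $\mc{H}$ parahoric. Then $\rho$ is prismatic. \qed
\end{lem}

\begin{thm}\label{thm:sufficient}
Let $\G$ be essentially parahoric and $\Lambda_0$ a faithful representation. If $\omega$ is an object of $\GLoc_{\Z_p}(X)$ and $\omega(\Lambda_0)$ has prismatically good reduction, then $\omega$ is prismatic. In particular \eqref{eq:main} is an equivalence.
\end{thm}
\begin{proof}
By Theorem \ref{thm:pointwise} and Corollary \ref{cor:point} we may assume that $\X=\Spf(\mc{O}_K)$ with $k$ algebraically closed. Forgetting the Galois action on $\omega$ gives a $\G$-torsor over $\Z_p$, which may be non-trivial if $\G_{\F_p}$ is disconnected. Twisting $\G$ by this torsor changes neither the exact $\otimes$-category of representations nor the isomorphism class of $\G_{\Zb}$. So the twist is still essentially parahoric, and we may assume that $\omega$ is a crystalline representation $\rho\colon\Gamma_K\to\G(\Z_p)$.

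The group $G/G_t$ has no non-trivial geometric cocharacters. Hence the image of $\rho$ in it has Hodge--Tate weights zero, and is trivial. So $\rho$ takes values in $G_t(\Q_p)$. It is crystalline as such, since a faithful representation of $G$ is faithful on $G_t$. By Lemmas \ref{lem:extension} and \ref{lem:stable-parahoric}, the inclusion $G_t\subseteq G$ extends to $\mc{H}\to\G$ for some parahoric $\Z_p$-model $\mc{H}$ of $G_t$. As $\mc{H}(\Z_p)$ is open in $G_t(\Q_p)$, it contains $\rho(\Gamma_{K'})$ for some finite $K'/K$. Now apply Lemma \ref{lem:factor}.
\end{proof}

\section{Lubin--Tate periods and the converse theorem}\label{s:converse}

In this section we show that $\G$ is essentially parahoric if enough abelian crystalline representations are prismatic. The group theory we need is collected in Appendix \ref{s:appendix}.

\begin{nota}\label{nota:groups}
We fix the following notation.
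\begin{itemize}
\item $G^\circ=U\rtimes M$ is a Levi decomposition over $\Q_p$, with projection $q\colon G^\circ\to M$.
\item $\mc{P}$ is a parahoric $\Z_p$-model of $M$, minimal among those with $q(\G^\circ(\Zb))\subseteq\mc{P}(\Zb)$ (see Lemma \ref{lem:minimal}). The corresponding parahoric model of the simply connected cover $M_\scn$ of the derived group is $\mc{P}_\scn$.
\item $S\subseteq M$ is a maximal $\Qb$-split torus, defined over $\Q_p$, whose apartment contains the facet of $\mc{P}$. Its centralizer $T$ is a maximal torus, contained in a Borel subgroup over $\Qb$. The connected N\'eron models of these tori are $\mc{S}\subseteq\mc{T}\subseteq\mc{P}$.
\item For $F\subseteq\overline{\Q}_p$ finite over $\Q_p$, we put $\mc{L}_F=\Res_{\mc{O}_F/\Z_p}\mathbb{G}_m$. It is the parahoric model of its generic fiber $L_F$.
\item $\chi_F\colon\Gamma_F\to\mc{L}_F(\Z_p)=\mc{O}_F^\times$ is the crystalline character given by the dual of the Tate module of a Lubin--Tate group. Its Hodge--Tate cocharacter is $\mu_F$. For a $\Q_p$-torus $T'$, the map $f\mapsto f\circ\mu_F$ identifies $\Hom(L_F,T')$ with the cocharacters of $T'$ defined over $F$.
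\end{itemize}
\end{nota}

\subsection{Periods}

For a crystalline lattice $\Lambda$, the base change of $T_\et^{-1}(\Lambda)$ to $W(C^\flat)$ is canonically $\Lambda\otimes W(C^\flat)$, compatibly with Frobenius and tensor products. So for a crystalline $\rho\colon\Gamma_K\to\G(\Z_p)$ the torsor $\Tinf(\rho)$ has a canonical section $s_\rho$ over $W(C^\flat)$.

The torsor $\Tinf(\chi_F)$ is trivial, as $\mc{L}_F$ is parahoric. Choose a section $s_F$ over $\Dinf$, and define the \emph{period} $\Omega_F\in\mc{L}_F(W(C^\flat))$ by $s_{\chi_F}=s_F\Omega_F$.

We recall the equation satisfied by $\Omega_F$ (cf.\ \cite{AnschutzCM}). View $s_F$ as a generator of the $\Ainf\otimes\mc{O}_F$-module attached to $\chi_F$, and write $\varphi(s_F)=bs_F$. The Lubin--Tate group has dimension one, so $b\in\Ainf\otimes\mc{O}_F$ and the cokernel $(\Ainf\otimes\mc{O}_F)/b$ of the linearized Frobenius is free of rank one over $\mc{O}_C$. Hence $b$ generates the kernel of $\theta\otimes\tau$ for an embedding $\tau\colon\mc{O}_F\to\mc{O}_C$.

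Let $\varpi$ be a uniformizer of $F$, and write $\Zb\otimes\mc{O}_F=\mc{O}_0\times\mc{O}_1\times\cdots$. The factors are discrete valuation rings with uniformizer $\varpi$, permuted transitively by $\sigma$. Number them so that $\theta\otimes\tau$ is non-zero on $\mc{O}_0$. With $y_0=\tau(\varpi)^\flat$, the kernel of $\theta\otimes\tau$ is generated by $([y_0]-\varpi,1,\dots,1)$. Since $s_{\chi_F}$ is fixed by $\varphi$, we obtain
\begin{equation}\label{eq:period}
\Omega_F/\phi(\Omega_F)\in([y_0]-\varpi,1,\dots,1)\cdot\mc{L}_F(\Ainf),\qquad 0<|y_0|<1.
\end{equation}

\begin{lem}\label{lem:period}
Let $F\subseteq K$, and let $f\colon L_F\to G$ be a homomorphism such that $\rho=f\circ\chi_F$ maps $\Gamma_K$ into $\G(\Z_p)$. If $\rho$ is prismatic, then
\[
f(\Omega_F)\in G^\circ(\Ainf[1/p])\cdot\G^\circ(W(C^\flat)).
\]
\end{lem}
\begin{proof}
After inverting $p$, the value of $T_\et^{-1}(\Lambda)$ on $\Ainf$ depends only on $\Lambda[1/p]$, and does so $\otimes$-functorially. Therefore $\Tinf(\rho)=f_*\Tinf(\chi_F)$ as $G$-torsors over $\Ainf[1/p]$, and $s_\rho=f_*(s_F)f(\Omega_F)$ over $W(C^\flat)[1/p]$.

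By Corollary \ref{cor:point}, $\Tinf(\rho)$ has a section $s$. Write $s=f_*(s_F)a$ with $a\in G(\Ainf[1/p])$, and $s_\rho=sg$ with $g\in\G(W(C^\flat))$. Then $f(\Omega_F)=ag$. Every component of $\G_{\Fb}$ contains the reduction of a $\Zb$-point, so after translating $s$ we may assume that $g$ lies in $\G^\circ$. Then $a$ lies in $G^\circ$, as can be checked over $W(C^\flat)[1/p]$.
\end{proof}

The following lemma is in the spirit of Serre's geometric local class field theory \cite{Serre}.

\begin{lem}\label{lem:key}
Let $r\colon\Gr_n\mc{L}_F\to\GL(V)$ be a representation over $\F_p$, and let $v\in V$. If both $r(\Omega_F)v$ and $r(\Omega_F)^{-1}v$ lie in $V\otimes\mc{O}_{C^\flat}$, then $v$ is fixed by $\mc{L}_F(\Zb)$.
\end{lem}
\begin{proof}
We may assume that $V_{\Fb}$ is spanned by the $\mc{L}_F(\Zb)$-orbit of $v$. As the group is commutative, $r(\Omega_F)$ then lies in $\GL(V)(\mc{O}_{C^\flat})$. So does $r(\phi(\Omega_F))=\phi(r(\Omega_F))$.

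Regard $\mc{O}_0^\times$ as a factor of $\mc{L}_F(\Zb)$, and consider $c(y)=r([y]-\varpi)$ in $\GL(V)(\Fb[y^{\pm1}])$. By \eqref{eq:period}, $c(y_0)$ and $c(y_0)^{-1}$ are integral. A Laurent polynomial over $\Fb$ with a pole at $0$ is not integral at $y_0$. Hence $c(y)\in\GL(V)(\Fb[y])$. On the other hand
\[
c(y)=r([y])\cdot r(1-\varpi[y^{-1}]),
\]
and the second factor lies in $\GL(V)(\Fb[y^{-1}])$. Both factors preserve the weight spaces of the cocharacter $y\mapsto r([y])$. Taking determinants on these spaces shows that all weights are zero, so $r([y])=1$. Then $r(1-\varpi[y^{-1}])$ is polynomial both in $y$ and in $y^{-1}$. It is thus constant, and equal to its value $1$ at $y^{-1}=0$.

So the kernel $N\subseteq\mc{O}_0^\times$ of $r$ contains the Teichm\"uller units and all $1-\varpi[t]$ with $t\in\Fb$. We show by induction on $m\geqslant1$ that $N\cap(1+\varpi^m\mc{O}_0)$ surjects onto $\mathrm{gr}^m=(1+\varpi^m\mc{O}_0)/(1+\varpi^{m+1}\mc{O}_0)$. If $p\nmid m$, this follows from
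\[
\prod_{\zeta^m=1}(1-\varpi[\zeta t])=1-\varpi^m[t^m].
\]
If $p\mid m$, let $e$ be the ramification index of $F$ and put $j=\max(m/p,m-e)$. Then $1\leqslant j<m$ and $m=\min(pj,j+e)$. Raising to the $p$-th power induces a map $\mathrm{gr}^j\to\mathrm{gr}^m$ given by a non-zero additive polynomial over $\Fb$, and such a map is surjective.

As $N$ is open, it follows that $N=\mc{O}_0^\times$. The kernel of $r$ is $\sigma$-stable, so it contains the other factors of $\mc{L}_F(\Zb)$ as well.
\end{proof}

\subsection{The Lubin--Tate condition}

\begin{defn}\label{defn:LT}
We say that $\G$ satisfies $\LT$ if, for every $F\subseteq K^\ur$ finite over $\Q_p$, every homomorphism $f\colon L_F\to G^\circ$ with
\[
qf(\mc{L}_F(\Zb))\subseteq\mc{P}(\Zb)\qquad\text{and}\qquad f(\chi_F(I_K))\subseteq\G(\Z_p)
\]
extends to $\mc{L}_F\to\G$.
\end{defn}

\begin{prop}\label{prop:LT}
Suppose that every crystalline representation $\Gamma_{K'}\to\G(\Z_p)$, with $K'/K$ finite unramified, is prismatic. Then $\G$ satisfies $\LT$.
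\end{prop}
\begin{proof}
Let $f$ be as in the definition. Since $\G(\Z_p)$ is open in $G(\Q_p)$, there is a finite unramified $K'/K$ containing $F$ with $f(\chi_F(\Gamma_{K'}))\subseteq\G(\Z_p)$. Applying Lemma \ref{lem:period} to $f$ and to $x\mapsto f(x)^{-1}$ gives
\[
f(\Omega_F)^{\pm1}=a_\pm g_\pm,\qquad a_\pm\in G^\circ(\Ainf[1/p]),\quad g_\pm\in\G^\circ(W(C^\flat)).
\]
Take $\mc{Q}$ as in Proposition \ref{prop:envelope} for the bounded set $f(\mc{L}_F(\Zb))$. By Lemma \ref{lem:extension}, $f$ extends to $\mc{L}_F\to\mc{Q}$. So $a_\pm$ lies in $\mc{Q}(\Ainf[1/p])\cap\mc{Q}(W(C^\flat))=\mc{Q}(\Ainf)$.

Choose $n$ such that every element of $G^\circ(\Qb)\cap\mc{Q}(\Zb)$ which is trivial modulo $p^n$ lies in $\G^\circ(\Zb)$. Let $J_n$ be the image of $\Gr_n\G^\circ$ in $\Gr_n\mc{Q}$. The quotient $(\Gr_n\mc{Q})/J_n$ is affine, so it embeds equivariantly in a representation $V$ of $\Gr_n\mc{Q}$ over $\F_p$. The image $v\in V$ of the base point has stabilizer $J_n$. Then
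\[
f(\Omega_F)^{\pm1}v=a_\pm v\in V\otimes\mc{O}_{C^\flat}.
\]
By Lemma \ref{lem:key}, $f(\mc{L}_F(\Zb))$ fixes $v$. Its reduction modulo $p^n$ therefore lies in $J_n(\Fb)$, which is the image of $\G^\circ(\Zb)$. By the choice of $n$ we get $f(\mc{L}_F(\Zb))\subseteq\G^\circ(\Zb)$, and $f$ extends by Lemma \ref{lem:extension}.
\end{proof}

\begin{lem}\label{lem:consequences}
Suppose that $\G$ satisfies $\LT$ for some $K$.
\begin{enumerate}
\item For every $\Z_p$-torus $\mc{S}'\subseteq\mc{P}$ and every $u\in U(\Q_p)$, one has $u\mc{S}'(\Zb)u^{-1}\subseteq\G(\Zb)$.
\item $S$ centralizes $U$, and $\G(\Zb)$ contains the image of $\mc{P}_\scn(\Zb)$.
\item If moreover $u\mc{T}(\Zb)u^{-1}\subseteq\G(\Zb)$ for all $u\in U(\Q_p)$, then $\G$ is essentially parahoric.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose $F/\Q_p$ finite unramified and a surjection of tori $(f_i)\colon\mc{L}_F^d\to\mc{S}'$. For a suitable $m\geqslant1$, each $uf_i^mu^{-1}$ maps the compact group $\mc{O}_F^\times$ into $\G(\Z_p)$. By $\LT$ it then maps $\mc{L}_F(\Zb)$ into $\G(\Zb)$. The homomorphism $(f_i^m)$ is still surjective on special fibers, so Lemma \ref{lem:extension} shows that conjugation by $u$ extends to $\mc{S}'\to\G$.

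Next, suppose that $t\in M(\Q_p)$ satisfies $utu^{-1}\in\G(\Z_p)$ for all $u\in U(\Q_p)$. The variety $U$ is an affine space, and a polynomial which is bounded on its $\Q_p$-points is constant. So $t$ centralizes $U$. By (1) this applies to all $t$ in the Zariski dense subgroup $\mc{S}(\Z_p)$ of $S$, which gives the first half of (2). The second half follows from (1) and Proposition \ref{prop:tori}, applied to $\G(\Zb)\cap\mc{P}(\Zb)$.

In (3), the same argument shows that $T$ centralizes $U$. The centralizer of $U$ in $M$ is normal, so it is all of $M$. Hence $G^\circ=U\times M$ and $G_t=M$. Finally, $\mc{P}(\Zb)$ is generated by $\mc{T}(\Zb)$ and the image of $\mc{P}_\scn(\Zb)$, so it lies in $\G(\Zb)$.
\end{proof}

\subsection{The converse theorem}

\begin{thm}\label{thm:necessary}
The group scheme $\G$ is essentially parahoric in each of the following cases.
\begin{enumerate}
\item The functor \eqref{eq:main} is an equivalence for $\Spf(\mc{O}_K)$, for all finite $K/\Q_p$.
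\item $G_{\Qb}$ has a split maximal torus, and for some $K$ the functor \eqref{eq:main} is an equivalence for $\Spf(\mc{O}_{K'})$, for all finite unramified $K'/K$.
\end{enumerate}
\end{thm}
\begin{proof}
Over the ring of integers of a $p$-adic field every crystalline lattice has prismatically good reduction (see \cite{BS}), so Proposition \ref{prop:LT} applies. In case (2) we have $S=T$, and we conclude by parts (1) and (3) of Lemma \ref{lem:consequences}.

In case (1), $\LT$ holds for all finite $K/\Q_p$. Let $f\colon L_F\to T$ be any homomorphism and let $u\in U(\Q_p)$. For $K\supseteq F$ large enough, $ufu^{-1}$ carries $\chi_F(I_K)$ into $\G(\Z_p)$. It therefore carries $\mc{L}_F(\Zb)$ into $\G(\Zb)$. By Lemma \ref{lem:generate} we get $u\mc{T}(\Zb)u^{-1}\subseteq\G(\Zb)$, and Lemma \ref{lem:consequences}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi:main} and of Theorem \ref{thmi:fixed}(1)]
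Given Theorems \ref{thm:sufficient} and \ref{thm:necessary}, only the last sentence of Theorem \ref{thmi:main} remains. If (b) fails, there is a crystalline $\G$-object over a finite extension $K_1/\Q_p$ which is not prismatic. For $K\supseteq K_1$, its pullback to $X$ lies in $\GLoc^{\pgr}_{\Z_p}(X)$. By Corollary \ref{cor:point}, this pullback is not prismatic at any classical point.
\end{proof}

\section{The equivalence over a fixed base field}\label{s:fixed}

In this section we prove a converse to Proposition \ref{prop:LT}. We keep Notation \ref{nota:groups}.

\subsection{Lifting along isogenies}

The following lemma goes back to Wintenberger \cite{Wintenberger}. We indicate how it follows from the theory of bundles on the Fargues--Fontaine curve, for which see \cite[\S\S1--2]{CFS}.

\begin{lem}\label{lem:lift}
Suppose that $k$ is algebraically closed. Let $H'\to H$ be an isogeny of reductive $\Q_p$-groups, and $\rho\colon\Gamma_K\to H(\Q_p)$ a crystalline representation whose Hodge--Tate cocharacter lifts to $H'$. Then $\rho$ lifts to a crystalline representation $\Gamma_K\to H'(\Q_p)$.
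\end{lem}
\begin{proof}
The filtered isocrystal of $\rho$ is given by an element $b\in H(W(k)[1/p])$ and a cocharacter $\nu$ of $H_K$. Such a pair comes from a crystalline representation into $H(\Q_p)$ exactly when the associated $H$-bundle $\mc{E}_{b,\nu}$ on the curve is trivial. In that case $[b]$ lies in the Kottwitz set $B(H,\nu)$. For any pair, the first Chern class of $\mc{E}_{b,\nu}$ is $\nu^\sharp-\kappa(b)$ (see \cite[Proposition 3.5.3 and Lemma 3.5.5]{CS}).

By hypothesis $\nu$ has a lift $\nu'$, which is unique and so defined over $K$. The map $B(H',\nu')\to B(H,\nu)$ is bijective by \cite[\S6.5]{Kottwitz}. After replacing $(b,\nu)$ by an isomorphic pair, we can thus lift $b$ to $b'$ with $[b']\in B(H',\nu')$. The bundle $\mc{E}_{b',\nu'}$ has trivial first Chern class. Its Harder--Narasimhan vector is zero, since this is true for its pushout to $H$. So it is trivial by Fargues' classification \cite{Fargues}. The resulting crystalline representation lifts an $H(\Q_p)$-conjugate of $\rho$. This suffices, as the conjugation action of $H$ lifts to $H'$.
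\end{proof}

\subsection{Sufficiency of the Lubin--Tate condition}

\begin{thm}\label{thm:fixed}
Suppose that $\G$ has connected fibers, and that $G$ either is reductive or has the same split rank over $K^\ur$ as over $\Q_p^\ur$. Then \eqref{eq:main} is an equivalence for all smooth formal $\mc{O}_K$-schemes if and only if $\G$ satisfies $\LT$.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{prop:LT}, so assume $\LT$. Every closed point of $\X$ lifts to a classical point whose residue field is unramified over $K$, and $\G$-torsors over $\Z_p$ are trivial by Lang's theorem. By Theorem \ref{thm:pointwise} and Corollary \ref{cor:point}, it suffices to show that every crystalline representation $\rho\colon I_K=\Gamma_{\breve{K}}\to\G(\Z_p)$ is prismatic.

The conjugacy class of the Hodge--Tate cocharacter of $q\circ\rho$ is fixed by $I_K$. Since $T$ lies in a Borel subgroup over $\Qb$, so is its dominant representative $\mu\in X_*(T)$. We claim that $\rho$ takes values in $M$. This is clear if $G$ is reductive. Otherwise, the rank hypothesis forces $\mu\in X_*(S)$. The centralizer $M'$ of $U$ in $M$ is normal in $G$, and it contains $S$ by Lemma \ref{lem:consequences}(2). The Hodge--Tate cocharacter of $\rho$ is conjugate to $\mu$, so it is trivial in $G/M'$. Hence $\rho$ takes values in $M'$, which proves the claim. In particular $\rho(I_K)\subseteq\mc{P}(\Z_p)$.

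Let $F\subseteq K^\ur$ be the field of definition of $\mu$, and let $f\colon L_F\to T$ satisfy $f\circ\mu_F=\mu$. Let $L_F$ act on $M_\scn$ through conjugation by $f$, and form the reductive groups
\[
\widetilde{M}=M_\scn\rtimes L_F,\qquad M^\dagger=\{(m,t)\in M\times L_F: mf(t)^{-1}\in M_{\mathrm{der}}\}.
\]
Writing $\bar{h}$ for the image in $M$ of $h\in M_\scn$, the map $(h,t)\mapsto(\bar{h}f(t),t)$ is an isogeny $\widetilde{M}\to M^\dagger$.

The images of $\rho$ and $f\circ\chi_F$ in $M/M_{\mathrm{der}}$ are crystalline with the same Hodge--Tate cocharacter, so they agree on $I_K$. Thus $(\rho,\chi_F)$ is a crystalline representation with values in $M^\dagger(\Q_p)$. Its Hodge--Tate cocharacter is conjugate to $(\mu,\mu_F)$, which lifts to the cocharacter $(1,\mu_F)$ of $\widetilde{M}$. By Lemma \ref{lem:lift} there is a crystalline representation $\tilde\rho=(h,\chi_F)\colon I_K\to\widetilde{M}(\Q_p)$ with
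\[
\rho(\gamma)=\overline{h(\gamma)}\cdot f(\chi_F(\gamma))\qquad(\gamma\in I_K).
\]

The subgroup $\mc{P}_\scn(\Zb)\rtimes\mc{L}_F(\Zb)$ of $\widetilde{M}(\Qb)$ consists of the elements which fix the facet of $\mc{P}$ and have trivial Kottwitz invariant. By \cite{HR} it is the group of $\Zb$-points of a parahoric $\Z_p$-model $\widetilde{\mc{P}}$. Since $\rho(I_K)$ fixes this facet, $\tilde\rho$ takes values in $\widetilde{\mc{P}}(\Z_p)$.

By Lemma \ref{lem:consequences}(2), each $\overline{h(\gamma)}$ lies in $\G(\Z_p)$. Hence $f(\chi_F(I_K))\subseteq\G(\Z_p)$, and $\LT$ gives $f(\mc{L}_F(\Zb))\subseteq\G(\Zb)$. By Lemma \ref{lem:extension}, the homomorphism $(h,t)\mapsto\bar{h}f(t)$ therefore extends to $\widetilde{\mc{P}}\to\G$. It carries $\tilde\rho$ to $\rho$, so $\rho$ is prismatic by Lemma \ref{lem:factor}.
\end{proof}

\subsection{Two examples}

Let $p\geqslant5$ and $F=\Q_p(\varpi)$ with $\varpi^2=p$, and write $x\mapsto\bar{x}$ for the conjugation of $F$. For $F'\supseteq F$, the norm $N_{F'/F}\colon\mc{L}_{F'}(\Zb)\to\mc{L}_F(\Zb)$ is surjective, and $N_{F'/F}\circ\chi_{F'}=\chi_F$ on inertia. The first example shows that the answer depends on $K$.

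\begin{example}\label{ex:order}
Let $\G$ be the unit group of the order $\Z_p+p\mc{O}_F$, a non-parahoric model of $L_F$. The group $\G(\Zb)$ is the kernel of the homomorphism $\ell\colon\mc{L}_F(\Zb)\to\Fb$ given by $\ell(a+b\varpi)=b/a\bmod p$. Let $F^+/F$ be the extension of degree $p$ cut out by $\ell\circ\chi_F$.

A homomorphism $f\colon L_{F'}\to L_F$ either factors through $\mathbb{G}_m$, and then extends to $\G$, or is the composition of $N_{F'/F}$ with $x\mapsto x^m\bar{x}^n$. In the latter case $\ell\circ f=(m-n)\,\ell\circ N_{F'/F}$. So $f$ extends to $\G$ if and only if $p\mid m-n$. If $p\nmid m-n$, then $f(\chi_{F'}(I_K))\subseteq\G(\Z_p)$ if and only if $F^+\subseteq K^\ur$. By Theorem \ref{thm:fixed}, the functor \eqref{eq:main} is an equivalence for all smooth formal $\mc{O}_K$-schemes exactly when $F^+\not\subseteq K^\ur$. This includes $K=F$.
\end{example}

The second example shows that the hypothesis on $G$ in Theorem \ref{thm:fixed} cannot be dropped.

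\begin{example}\label{ex:sharp}
Let $\mc{T}$ be the connected N\'eron model of the norm one torus of $F$, let $\G=\Res_{\mc{O}_F/\Z_p}\mathbb{G}_a\rtimes\mc{T}$, and let $K=\Qb(\pi)$ with $\pi^{p+1}=\varpi$. Up to composition with a norm, a non-trivial homomorphism $L_{F'}\to G$ has the form
\[
f(x)=\bigl((1-(x/\bar{x})^m)c,\ (x/\bar{x})^m\bigr),\qquad c\in F,\ m\in\Z.
\]
On $\mc{L}_F(\Zb)$ one has $|1-(x/\bar{x})^m|\leqslant|m\varpi|$, with equality at $x=1+\varpi$. This element lies in $\chi_F(I_K)$, because $K/\breve{F}$ is tame. Hence $\LT$ holds.

Put $B=W(\Fb)[[u]]\otimes\mc{O}_F$, $E_1=u^{p+1}-\varpi$, $E_2=u^{p+1}+\varpi$, $x=u-u^p$ and $y=1+u^{p-1}$. Then $E_1E_2$ is the Eisenstein polynomial of $\pi$, and $u^{p-1}E_2+u^px-\varpi y=E_1$. It follows that
\[
B\xrightarrow{\binom{u}{-\varpi}}B^2\xrightarrow{(\varpi,\,u)}B,\qquad\text{with Frobenius matrices}\quad E_1,\quad\begin{pmatrix}E_2+ux&uy\\-\varpi x&u^{p-1}E_2-\varpi y\end{pmatrix},\quad E_2,
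\]
is a complex of $\varphi$-modules, and that the middle matrix has determinant $E_1E_2$. So all three terms are Breuil--Kisin modules of height at most $1$, and by \cite{KisinF} the complex comes from a complex of crystalline $\mc{O}_F$-lattices. The latter is short exact, since the former becomes so on inverting $u$. By their Hodge--Tate weights, its outer terms are $\chi_F$ and $\bar\chi_F$ in some order. Twisting by the inverse of the last term gives a crystalline representation $\Gamma_K\to\G(\Z_p)$. It is not prismatic by Lemma \ref{lem:charts}, because $(\varpi,u)\colon B^2\to B$ is not surjective.
\end{example}

\appendix

\section{Smooth models and parahoric subgroups}\label{s:appendix}

This appendix contains the group theory used above. We use Bruhat--Tits theory as in \cite{BT} and \cite{HR}, and we keep Notation \ref{nota:groups}.

\subsection{Basic results}

The first lemma is the usual extension principle (cf.\ \cite[\S1.7]{BT}).

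\begin{lem}\label{lem:extension}
Let $\mc{H}$ and $\mc{H}'$ be smooth affine $\Z_p$-schemes, and let $\Sigma\subseteq\mc{H}(\Zb)$ have Zariski dense image in the special fiber. A morphism of generic fibers which carries $\Sigma$ into $\mc{H}'(\Zb)$ extends to $\mc{H}\to\mc{H}'$.
\end{lem}
\begin{proof}
Suppose that a function on $\mc{H}'$ pulls back to $a/p^n$, with $a\in\mc{O}(\mc{H})$ and $n\geqslant1$. Then $a$ vanishes on a dense subset of the reduced scheme $\mc{H}_{\F_p}$, so $p$ divides $a$. Now induct on $n$.
\end{proof}

\begin{lem}\label{lem:stable-parahoric}
If $\G$ is essentially parahoric, there is a parahoric $\Z_p$-model $\mc{H}$ of $G_t$ with $\mc{H}(\Zb)\subseteq\G(\Zb)$. If moreover $G$ is reductive, one can take $\mc{H}=\G^\circ$.
\end{lem}
\begin{proof}
The kernel of the Kottwitz homomorphism of $G_t(\Qb)$ carries the affine Tits system, so its bounded subgroups containing an Iwahori subgroup are parahoric. Its intersection with $\G(\Zb)$ is thus a $\sigma$-stable parahoric subgroup, and this defines $\mc{H}$.

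If $G$ is reductive, the bounded group $\G(\Zb)$ normalizes $\mc{H}(\Zb)$. So it fixes a point of the enlarged building above the barycenter of the facet of $\mc{H}$. The stabilizer group scheme of this point has identity component $\mc{H}$. Lemma \ref{lem:extension} now gives mutually inverse maps between $\G^\circ$ and $\mc{H}$.
\end{proof}

\begin{lem}\label{lem:generate}
The group $\mc{T}(\Zb)$ is generated by the subgroups $f(\mc{L}_F(\Zb))$, for all $F$ and all $f\colon L_F\to T$.
\end{lem}
\begin{proof}
Take $F/\Q_p$ Galois and splitting $T$. A presentation of $X_*(T)$ gives an exact sequence of tori $1\to T'\to L_F^d\to T\to1$. For any torus, the Kottwitz homomorphism from its $\Qb$-points to the inertia coinvariants of its cocharacter group is surjective, and its kernel is the group of $\Zb$-points of the connected N\'eron model (see \cite[\S7]{Kottwitz} and \cite{HR}). An element of $\mc{T}(\Zb)$ lifts to $L_F(\Qb)^d$, as $H^1(\Qb,T')=0$. Coinvariants are right exact, so the Kottwitz invariant of the lift comes from $T'$. Changing the lift by an element of $T'(\Qb)$ thus moves it into $\mc{L}_F(\Zb)^d$.
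\end{proof}

\subsection{Minimal parahoric models and affine quotients}

\begin{lem}\label{lem:minimal}
There is a minimal parahoric $\Z_p$-model $\mc{P}$ of $M$ with $q(\G^\circ(\Zb))\subseteq\mc{P}(\Zb)$. The image $\mathsf{J}$ of $\G^\circ_{\F_p}$ in the maximal reductive quotient $\mathsf{M}$ of $\mc{P}_{\F_p}$ is reductive.
\end{lem}
\begin{proof}
The group $q(\G^\circ(\Zb))$ is bounded and $\sigma$-stable, so it fixes a $\sigma$-fixed point of the enlarged building. By Lemma \ref{lem:extension}, $\G^\circ$ maps to the stabilizer group scheme of this point, and hence to its identity component, which is parahoric. Chains of parahoric subgroups are finite, so a minimal $\mc{P}$ exists.

If $\mathsf{J}$ had a non-trivial unipotent radical, it would lie in a proper parabolic $\F_p$-subgroup of $\mathsf{M}$ by the theorem of Borel and Tits \cite{BorelTits}. The preimage of this subgroup in $\mc{P}(\Zb)$ would be a smaller $\sigma$-stable parahoric subgroup containing $q(\G^\circ(\Zb))$.
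\end{proof}

\begin{prop}\label{prop:envelope}
Let $\Sigma\subseteq G^\circ(\Qb)$ be bounded, with $q(\Sigma)\subseteq\mc{P}(\Zb)$. There are a smooth affine group $\Z_p$-scheme $\mc{Q}$ and a homomorphism $\G^\circ\to\mc{Q}$, which is a closed immersion on generic fibers, such that
\begin{enumerate}
\item $\Sigma\subseteq\mc{Q}(\Zb)$, and
\item for all $n$, the quotient of $\Gr_n\mc{Q}$ by the image $J_n$ of $\Gr_n\G^\circ$ is affine.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a faithful representation $V$ of $G^\circ$ and an $M$-stable decomposition $V=\bigoplus_iV_i$ such that $U$ lies in the group
\[
N=\{g\in\GL(V):(g-1)V_j\subseteq\textstyle\bigoplus_{i<j}V_i\text{ for all }j\}.
\]
Then $G^\circ$ is closed in $N\rtimes M$. Choose $\mc{P}$-stable lattices $\Lambda_i\subseteq V_i$, and let $\mc{N}_m$ be the model of $N$ defined by the lattice $\bigoplus_ip^{mi}\Lambda_i$. Any bounded subset of $N(\Qb)$ lies in $\mc{N}_m(\Zb)$ for $m$ large. So for $m$ large, $\mc{Q}=\mc{N}_m\rtimes\mc{P}$ satisfies (1) and receives a map from $\G^\circ$.

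Put $Q_n=\Gr_n\mc{Q}$. The kernel $N'$ of the surjection $Q_n\to\mathsf{M}$ is smooth, connected and unipotent, and $J_n$ maps onto $\mathsf{J}$. The quotient $Q_n/N'J_n=\mathsf{M}/\mathsf{J}$ is affine by Lemma \ref{lem:minimal} and \cite{Richardson}. The map $Q_n/J_n\to Q_n/N'J_n$ is fppf locally a product with fiber $N'/(N'\cap J_n)$. Homogeneous spaces of unipotent groups are affine, so this map is affine, and (2) follows.
\end{proof}

\subsection{Subgroups containing all unramified tori}

\begin{prop}\label{prop:tori}
Let $\mathsf{N}\subseteq\mc{P}(\Zb)$ be an open subgroup which contains $\mc{S}'(\Zb)$ for every $\Z_p$-torus $\mc{S}'\subseteq\mc{P}$. Then $\mathsf{N}$ contains the image of $\mc{P}_\scn(\Zb)$.
\end{prop}
\begin{proof}
For a root $a$ of $S_{\Qb}$ with root group $U_a$, put $\mathsf{U}_a=U_a(\Qb)\cap\mc{P}(\Zb)$. We identify the root groups of $M$ and $M_\scn$. The group $\mc{P}_\scn(\Zb)$ is generated by the $\mathsf{U}_a$ and by $\mc{T}_\scn(\Zb)$, where $\mc{T}_\scn$ is the connected N\'eron model of the preimage of $T$.

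\emph{Step 1: $\mathsf{N}$ contains every element of $\mc{P}(\Zb)$ of finite order prime to $p$.} Choose $n$ such that $\mathsf{N}$ is the preimage of a subgroup $\overline{\mathsf{N}}$ of $P_n(\Fb)$, where $P_n=\Gr_n\mc{P}$. Let $\mathsf{S}\subseteq P_n$ be an $\F_p$-torus. Its image $\overline{\mathsf{S}}$ in $\mc{P}_{\F_p}$ lifts to a torus $\mc{S}'\subseteq\mc{P}$ by \cite[Expos\'e XI, Th\'eor\`eme 4.1]{SGA3}. The preimage of $\overline{\mathsf{S}}$ in $P_n$ is connected and solvable, and both $\mathsf{S}$ and the maximal torus of $\Gr_n\mc{S}'$ are maximal tori in it. They are therefore conjugate by an $\F_p$-point (see \cite[Theorem 19.2]{Borel}), which lifts to $\mc{P}(\Z_p)$. Hence $\mathsf{S}(\Fb)\subseteq\overline{\mathsf{N}}$.

In a smooth connected affine group over any field, finite fields included, the tori defined over that field generate a normal subgroup with unipotent quotient (see \cite[Proposition A.2.11]{CGP}). For $P_n$, the $\Fb$-points of this subgroup lie in $\overline{\mathsf{N}}$, and they include all elements of order prime to $p$.

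\emph{Step 2: $\mathsf{N}$ contains each $\mathsf{U}_a$.} Choose $s\in\mc{S}(\Zb)$ of finite order prime to $p$ with $a(s)^2\neq1$. By Step 1, $\mathsf{N}$ contains the commutators of $s$ with $\mathsf{U}_a$. The element $s$ acts on the $\Zb$-modules $\mathsf{U}_{2a}$ and $\mathsf{U}_a/\mathsf{U}_{2a}$ by $a(s)^2$ and $a(s)$, where $\mathsf{U}_{2a}$ is trivial if $2a$ is not a root. Since $a(s)^2-1$ and $a(s)-1$ are units, these commutators generate $\mathsf{U}_a$.

\emph{Step 3: $\mathsf{N}$ contains the image of $\mc{T}_\scn(\Zb)$.} For a simple root $a$, the $\Qb$-points of the corresponding rank one subgroup of $M_\scn$ form either $\mathrm{SL}_2(E)$ or the group $\mathrm{SU}_3(E/E')\subseteq\mathrm{SL}_3(E)$ of the antidiagonal hermitian form. Here $E/\Qb$ is finite. The upper left entry identifies the diagonal torus with $E^\times$, and $\mc{T}_\scn(\Zb)$ is the product of the groups $\mc{O}_E^\times$ over the simple roots. By Step 1 it suffices to treat $1+\mf{m}_E$.

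For $g\in U_a(\Qb)$ let $b(g)$ be its upper right entry, and for $g'\in U_{-a}(\Qb)$ let $d(g')$ be its lower left entry. Let $\mathsf{I}\subseteq\mc{P}_\scn(\Zb)$ be the Iwahori subgroup of an alcove in the apartment of $S$. By \cite[\S4.2]{BT} there is an integer $m$ with
\[
\mathsf{I}\cap U_a=\{v_E(b)\geqslant m\},\qquad\mathsf{I}\cap U_{-a}=\{v_E(d)\geqslant1-m\}.
\]
We claim that every $z\in1+\mf{m}_E$ is the upper left entry of a product $gg'$ of elements of these two groups. For $\mathrm{SL}_2$ this entry is $1+b(g)d(g')$, and the claim is clear. For $\mathrm{SU}_3$ the same formula holds if $b(g)$ or $d(g')$ has trace zero, since the other off-diagonal entries of that matrix then vanish. The residue field is algebraically closed, so the norm $E\to E'$ is surjective, and hence $b$ and $d$ take all values in $E$. Also $E/E'$ is ramified, so the valuations of the non-zero elements of trace zero form a coset of $2\Z$. This coset contains $m$ or $1-m$. Taking one entry of trace zero and of that valuation, and letting the other vary, proves the claim.

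Write $gg'=g_-tg_+$ in the open cell of the rank one subgroup, so that $t$ corresponds to $z$. The Iwahori decomposition of $\mathsf{I}$ shows that $g_\pm\in\mathsf{U}_{\pm a}$. By Step 2, the image of $t$ lies in $\mathsf{N}$.
\end{proof}

\end{document}
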